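\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newenvironment{Pf}{\noindent{\bf Proof}. }{\hfill$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Db}{\mathscr{D}^b}

\begin{document}

\title{\bf Derived invariance by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wei's theorem that derived equivalences of
artin algebras preserve (1) syzygy-finiteness, (2) the Igusa-Todorov
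property, (3) Auslander's condition, (4) finiteness of the global
and of the finitistic Auslander bound, (5) the validity of the
generalized Auslander-Reiten conjecture, and (6) the property of
being Gorenstein and CM-finite. The tools are dimension shifting,
the horseshoe construction, and the fact that $\Ext^1(M,-)$
determines $M$ up to projective summands.

\medskip
\noindent MSC2020: Primary 16E35, 16E05; Secondary 16E30, 16G10, 16E65

\noindent {\it Keywords}: syzygy; derived equivalence; extension
functor; Igusa-Todorov algebra; Auslander bound
\end{abstract}

\section{Introduction}

Many homological properties of an artin algebra concern only the far
ends of projective resolutions. An algebra is syzygy-finite if its
high syzygies are built from finitely many indecomposable modules.
It is Igusa-Todorov \cite{Wit} if they have two-term resolutions by
such a finite stock of modules. Both conditions force the finitistic
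dimension to be finite.

Other properties of this kind concern the eventual vanishing of
$\Ext$. They include Auslander's condition \cite{CH}, the finiteness
of the global or finitistic Auslander bound, and the generalized
Auslander-Reiten conjecture \cite{Wab}. Auslander's condition can
fail \cite{JS}, and counterexamples to the finitistic dimension and
Auslander-Reiten conjectures have been announced \cite{O1,O2}. We
regard each of these statements as a property that a given algebra
may or may not have.

Wei proved that all these properties are derived invariant
\cite[Theorems 4.5, 5.4, 6.3, 6.6 and Corollary 4.6]{W}. His method
is to develop syzygies of arbitrary complexes, to restate each
property for classes of complexes, and to move these classes with
the help of a tilting complex. The case of the generalized
Auslander-Reiten conjecture is also due to Pan \cite{P} and to
Diveris and Purin \cite{DP}.

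Parts of the theorem have since been given other proofs. Hu and Pan
\cite{HP}, extending work of Hu and Xi \cite{HX}, attach to a
derived equivalence a functor between stable module categories. They
prove that it is well defined, exact and compatible with
composition, and then obtain the statements on syzygy-finiteness and
the generalized Auslander-Reiten conjecture quickly. Zheng \cite{Z}
uses their theory for the Igusa-Todorov property. Over a field, Qin
\cite{Q} treats syzygy-finite and Igusa-Todorov algebras through the
bimodules of a singular equivalence of Morita type with level.

In this paper we prove the whole theorem, for all artin algebras,
without constructing a functor, a bimodule or a tilting complex.
Given a derived equivalence and a module $M$ over either algebra,
let $M^\sharp$ and $M^\flat$ be a $d$-th syzygy and a $d$-th
cosyzygy of the image of $M$. For large $d$ these are modules over
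the other algebra, and dimension shifting gives
\[
\Ext^i(M^\sharp,L)\simeq\Ext^i(M,L^\flat),\qquad
\Ext^i(M^{\sharp\sharp},-)\simeq\Ext^{i+2d}(M,-)\qquad(i\ge1).
\]
By a lemma of Hilton and Rees \cite{HR}, the second formula says
that $M^{\sharp\sharp}$ is the $2d$-th syzygy of $M$, up to
projective summands. The invariance statements then take a few lines
each. In particular, the three statements on Auslander bounds come
from a single inequality.

The ingredients have earlier sources. The module $M^\sharp$ is a
syzygy in the sense of \cite{W} and, after a shift, the value of the
stable functor of \cite{HX,HP}. Parts (2) and (3) of Proposition
\ref{main} are object-level forms of results in \cite{HP}. The
Hilton-Rees lemma was applied to derived equivalences by Fernandes,
Lanzilotta and Mendoza \cite{FLM}, in their study of the
$\phi$-dimension. The proof of Theorem \ref{gar} is close to those
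in \cite{DP,W}. Our contribution is to show that the two formulas
above can replace both the calculus of syzygy complexes and the
theory of stable functors. No result of these papers is assumed.

Section 2 fixes notation and proves the Hilton-Rees lemma, and
Section 3 proves the two formulas. Syzygy-finite algebras,
Igusa-Todorov algebras and the conditions on $\Ext$ are treated in
Sections 4, 5 and 6, respectively.

\section{Preliminaries}

The letters $R$ and $S$ denote artin algebras. Modules are finitely
generated left modules, and $\add V$ consists of the direct summands
of finite direct sums of copies of $V$. We write $A\sim B$ if
$A\oplus P\simeq B\oplus Q$ for some projective modules $P$ and $Q$.
The $n$-th syzygy $\Omega^nM$ of a module is well defined up to
$\sim$.

Differentials lower degrees, so a module $M$ gives a complex $M[n]$
concentrated in degree $n$. We write $\Db(R)$ for the bounded
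derived category of $\md R$, and $\Hom$ for its morphism groups.
Thus $\Hom(M,N[i])=\Ext^i_R(M,N)$ for modules $M$ and $N$. Two
algebras are derived equivalent if their bounded derived categories
are triangle equivalent. This relation is symmetric, so it is enough
to transfer each property in one direction.

Every $X\in\Db(R)$ has a projective resolution, that is, an
isomorphic complex $P$ of projective modules with $P_i=0$ for
$i\ll0$. Morphisms out of $P$ are homotopy classes of chain maps.
The dual statements hold for injective resolutions. A complex is
{\it perfect} if it has a bounded projective resolution. If $B$ is a
bounded complex of projective modules, then
\begin{equation}\label{van}
\Hom(B,Y)=0\quad\mbox{provided that $H_i(Y)=0$ whenever $B_i\ne0$.}
\end{equation}
This follows by induction on the length of $B$, since
$\Hom(B_i[i],Y)\simeq\Hom_R(B_i,H_i(Y))$.

The next lemma is classical; see \cite{HR} and
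\cite[Proposition 1.44]{AB}. We include its proof.

\begin{Lem}\label{hr}
If $\Ext^1_R(A,-)\simeq\Ext^1_R(B,-)$ as functors from $\md R$ to
abelian groups, then $A\sim B$.
\end{Lem}

\begin{Pf}
Let $\theta:\Ext^1_R(B,-)\to\Ext^1_R(A,-)$ be an isomorphism. Choose
an extension $\xi:0\to K\stackrel{u}{\to}P\stackrel{p}{\to}B\to0$
with $P$ projective, and represent $\theta(\xi)$ by
$0\to K\to E\to A\to0$. Since $u_*\theta(\xi)=\theta(u_*\xi)=0$, the
map $u$ extends to $E$. It thus induces $f:A\to B$ with
$\theta(\xi)=f^*\xi$. Every extension of $B$ is a pushout of $\xi$,
so $\theta=f^*$.

Let $Q$ be the kernel of the surjection $(f,p):A\oplus P\to B$. As
$f$ factors through this surjection, $f^*$ kills the class of
$0\to Q\to A\oplus P\to B\to0$. Hence the sequence splits, and
$A\oplus P\simeq B\oplus Q$. The isomorphism $f^*$ now becomes the
inclusion of $\Ext^1_R(B,-)$ into
$\Ext^1_R(B,-)\oplus\Ext^1_R(Q,-)$. So $\Ext^1_R(Q,-)=0$, and $Q$ is
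projective.
\end{Pf}

\section{Syzygies and derived equivalences}

We need only those syzygies of a complex which are modules.

\begin{Def}
Let $X\in\Db(R)$ have $H_i(X)=0$ for $|i|>d$. Let $P$ be a
projective and $I$ an injective resolution of $X$. The modules
\[
C=\Coker(P_{d+1}\to P_d)\quad\mbox{and}\quad
Z=\Ker(I_{-d}\to I_{-d-1})
\]
are called a $d$-th syzygy and a $d$-th cosyzygy of $X$.
\end{Def}

The terms of $P$ in degrees $<d$ form a bounded subcomplex $B$, and
$P/B$ is a projective resolution of $C[d]$. So there is a triangle
\begin{equation}\label{tri}
B\to X\to C[d]\to B[1]\quad\mbox{with $B$ perfect.}
\end{equation}

\begin{Lem}\label{shift}
{\rm (Dimension shifting)} Keep this notation.

$(1)$ $\Hom(C[d],Y)\simeq\Hom(X,Y)$, naturally in those
$Y\in\Db(R)$ with $H_i(Y)=0$ for all $i\le d$.

$(2)$ $\Ext^i_R(M,Z)\simeq\Hom(M,X[d+i])$ for all modules $M$ and
all $i\ge1$.
\end{Lem}

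\begin{Pf}
(1) Apply $\Hom(-,Y)$ to (\ref{tri}). Both $\Hom(B,Y)$ and
$\Hom(B[1],Y)$ vanish by (\ref{van}).

(2) Dually, there is a triangle $Z[-d]\to X\to J\to$, where $J$ is a
bounded complex of injective modules in degrees $>-d$. It remains to
note that $\Hom(M,J[j])=0$ for $j\ge d$.
\end{Pf}

In particular $\Ext^1_R(C,-)\simeq\Hom(X,-[d+1])$ on $\md R$. By
Lemma \ref{hr}, $C$ is determined by $X$ up to $\sim$.

From now on we fix quasi-inverse triangle equivalences
$F:\Db(R)\rightleftarrows\Db(S):G$. Choose $d\ge0$ such that the
images under $F$ and $G$ of the finitely many simple modules have no
homology outside $[-d,d]$. By induction on length, the same holds
for the images of all modules.

\begin{Def}
For an $R$-module $M$, let $M^\sharp$ be a $d$-th syzygy and
$M^\flat$ a $d$-th cosyzygy of $FM$. For an $S$-module $L$, define
the $R$-modules $L^\sharp$ and $L^\flat$ in the same way from $GL$.
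\end{Def}

We are free to increase $d$. If we replace $d$ by $d+n$, then the
new $M^\sharp$ is an $n$-th syzygy of the old one. So, for any given
$n$, we may arrange that
\begin{equation}\label{deep}
\mbox{every $M^\sharp$ is, up to $\sim$, an $n$-th syzygy of an
$S$-module.}
\end{equation}

The rest of the paper depends on the following result, which also
holds with $R$ and $S$ interchanged.

\begin{Pro}\label{main}
Let $M\in\md R$ and $L\in\md S$.

$(1)$ $\Ext^i_S(M^\sharp,L)\simeq\Ext^i_R(M,L^\flat)$ for all
$i\ge1$.

$(2)$ $M^{\sharp\sharp}\sim\Omega^{2d}M$.

$(3)$ An exact sequence $0\to M_1\to M_0\to M\to0$ gives an exact
sequence $0\to M_1^\sharp\to M_0^\sharp\to M^\sharp\to0$, for a
suitable choice of resolutions.

$(4)$ If $M\in\add V$, then $M^\sharp\in\add(V^\sharp\oplus S)$.

$(5)$ $FR$ is perfect.
\end{Pro}

\begin{Pf}
(1) By the two parts of Lemma \ref{shift},
\[
\Ext^i_S(M^\sharp,L)\simeq\Hom(FM,L[d+i])
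\simeq\Hom(M,GL[d+i])\simeq\Ext^i_R(M,L^\flat).
\]

(2) For $N\in\md R$, the homology of $FN[2d+1]$ lies in degrees
$>d$. Using Lemma \ref{shift} (1) in the first and third steps, we
get isomorphisms
\begin{align*}
\Ext^1_R(M^{\sharp\sharp},N)
&\simeq\Hom(G(M^\sharp),N[d+1])\\
&\simeq\Hom(M^\sharp[d],FN[2d+1])\\
&\simeq\Hom(FM,FN[2d+1])\\
&\simeq\Ext^{2d+1}_R(M,N)\simeq\Ext^1_R(\Omega^{2d}M,N),
\end{align*}
all natural in $N$. Now apply Lemma \ref{hr}.

(3) There is a triangle $FM[-1]\to FM_1\to FM_0\to FM$. Represent
its first morphism by a chain map $P[-1]\to P'$, where $P$ and $P'$
are projective resolutions of $FM$ and $FM_1$. The cone $P''$ of
this map is a projective resolution of $FM_0$, and
$0\to P'\to P''\to P\to0$ is an exact sequence of complexes. Delete
all terms of degree $<d$. The three complexes then have homology
only in degree $d$, and their homology sequence is the one required.

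(4) A direct sum of resolutions is a resolution. So
$M\oplus M'\simeq V^k$ gives
$M^\sharp\oplus(M')^\sharp\sim(V^\sharp)^k$.

(5) By (1), $R^\sharp$ is projective. Now use (\ref{tri}) with
$X=FR$.
\end{Pf}

\section{Syzygy-finite algebras}

An algebra $R$ is {\it syzygy-finite} if there are $n\ge0$ and a
module $V$ such that $\Omega^nM\in\add V$ for every module $M$. All
higher syzygies then lie in $\add V$ too, since they are $n$-th
syzygies. Replacing $V$ by $V\oplus R$ makes the choice of syzygies
irrelevant.

\begin{Th}\label{sf}
An algebra derived equivalent to a syzygy-finite algebra is
syzygy-finite.
\end{Th}

\begin{Pf}
Let $\add V$ contain $S$ and all $n$-th syzygies of $S$-modules, and
choose $d$ as in (\ref{deep}). For every $R$-module $M$ we have
$M^\sharp\in\add V$. By Proposition \ref{main} (2) and (4),
$\Omega^{2d}M\sim M^{\sharp\sharp}\in\add(V^\sharp\oplus R)$.
\end{Pf}

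An algebra is {\it Gorenstein} if it has finite self-injective
dimension on both sides. It is {\it CM-finite} if it has only
finitely many indecomposable Gorenstein projective modules, up to
isomorphism. By its definition, a Gorenstein projective module is an
$n$-th syzygy for every $n$. Conversely, over a Gorenstein algebra
of self-injective dimension $g$, every $g$-th syzygy is Gorenstein
projective \cite[Section 10.2]{EJ}. Hence a Gorenstein algebra is
CM-finite exactly when it is syzygy-finite.

\begin{Cor}
An algebra derived equivalent to a Gorenstein CM-finite algebra is
Gorenstein and CM-finite.
\end{Cor}

\begin{Pf}
By Theorem \ref{sf}, we need only the well-known fact that $R$ is
Gorenstein if $S$ is. Since $FR$ is perfect and ${}_SS$ has finite
injective dimension,
\[
\Ext^i_R(R/\rad R,R)\simeq\Hom(F(R/\rad R),FR[i])=0
\quad\mbox{for }i\gg0.
\]
So ${}_RR$ has finite injective dimension. Composing $F$ with the
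standard dualities gives a derived equivalence of the opposite
algebras, and the same argument applies to $R_R$.
\end{Pf}

\section{Igusa-Todorov algebras}

Call a module $L$ {\it $V$-resolved} if there is an exact sequence
$0\to V_1\to V_0\to L\to0$ with $V_0,V_1\in\add V$. An algebra is
{\it Igusa-Todorov} if there are $n\ge0$ and a module $V$ such that
the $n$-th syzygy of every module is $V$-resolved.

We may enlarge $V$ so that $\add V$ contains the projective modules.
Being $V$-resolved is then invariant under $\sim$. Indeed, a
projective module $Q$ can be added to both $V_0$ and $L$.
Conversely, given $0\to V_1\to V_0\to L\oplus Q\to0$, we replace
$V_0$ by the preimage of $L$, which is a direct summand because the
quotient is $Q$.

\begin{Th}
An algebra derived equivalent to an Igusa-Todorov algebra is
Igusa-Todorov.
\end{Th}

\begin{Pf}
Let all $n$-th syzygies of $S$-modules be $V$-resolved, where
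$S\in\add V$, and choose $d$ as in (\ref{deep}). For every
$R$-module $M$ there is an exact sequence
$0\to V_1\to V_0\to M^\sharp\to0$ with $V_0,V_1\in\add V$. By
Proposition \ref{main} (3) and (4), it gives an exact sequence
\[
0\to V_1^\sharp\to V_0^\sharp\to M^{\sharp\sharp}\to0
\quad\mbox{with }V_0^\sharp,V_1^\sharp\in\add(V^\sharp\oplus R).
\]
Hence $\Omega^{2d}M\sim M^{\sharp\sharp}$ is
$(V^\sharp\oplus R)$-resolved.
\end{Pf}

\section{Auslander's condition}

For $X,Y\in\Db(R)$, write $X\perp Y$ if $\Hom(X,Y[i])=0$ for
$i\gg0$. The {\it Auslander bound} $\Ab(M)$ of a module $M$ is the
least $m\ge0$ such that $\Ext^i_R(M,N)=0$ for all $i>m$ and all
modules $N$ with $M\perp N$. It is $\infty$ if there is no such $m$.

An {\it AC algebra} is one over which every module has finite
Auslander bound. The {\it global Auslander bound}
$\mathrm{gAb}(R)$ is the supremum of all $\Ab(M)$, and the
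{\it finitistic Auslander bound} $\mathrm{fAb}(R)$ is the supremum
of the finite ones. The finitistic Auslander conjecture for $R$ is
the statement $\mathrm{fAb}(R)<\infty$.

\begin{Lem}\label{ab}
$\Ab(M^\sharp)\le\Ab(M)\le\Ab(M^\sharp)+2d$ for every $R$-module
$M$.
\end{Lem}

\begin{Pf}
If $M^\sharp\perp L$, then $M\perp L^\flat$ by Proposition
\ref{main} (1). So
$\Ext^i_S(M^\sharp,L)\simeq\Ext^i_R(M,L^\flat)=0$ for $i>\Ab(M)$.
This proves the first inequality. Applying it to the $S$-module
$M^\sharp$ and using Proposition \ref{main} (2), we obtain
\[
\Ab(M)\le\Ab(\Omega^{2d}M)+2d=\Ab(M^{\sharp\sharp})+2d
\le\Ab(M^\sharp)+2d.
\]
\end{Pf}

\begin{Th}
Let $R$ and $S$ be derived equivalent, with $d$ as in Section $3$.

$(1)$ $R$ is an AC algebra whenever $S$ is.

$(2)$ $\mathrm{gAb}(R)\le\mathrm{gAb}(S)+2d$.

$(3)$ $\mathrm{fAb}(R)\le\mathrm{fAb}(S)+2d$.

\noindent In particular, the finiteness of either bound is a derived
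invariant.
\end{Th}

\begin{Pf}
The second inequality of Lemma \ref{ab} gives (1) and (2). If
$\Ab(M)$ is finite, then so is $\Ab(M^\sharp)$ by the first
inequality. Thus $\Ab(M^\sharp)\le\mathrm{fAb}(S)$, and the second
inequality gives (3).
\end{Pf}

The {\it generalized Auslander-Reiten conjecture} for $R$ says that
$\pd M\le n$ whenever $\Ext^i_R(M,M\oplus R)=0$ for all $i>n$. A
nonzero module of finite projective dimension $p$ has
$\Ext^p_R(M,R)\ne0$. So the conjecture amounts to saying that
$M\perp M\oplus R$ implies $\pd M<\infty$.

\begin{Th}\label{gar}
Let $R$ and $S$ be derived equivalent. The generalized
Auslander-Reiten conjecture for $S$ implies the one for $R$.
\end{Th}

\begin{Pf}
For fixed $X$, the class of all $Y$ with $X\perp Y$ is closed under
shifts, cones and direct summands. If it contains the regular
module, it therefore contains all perfect complexes.

Let $M\perp M\oplus R$. As $GS$ is perfect, we have
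$M\perp M\oplus GS$, that is, $FM\perp FM\oplus S$. The triangle
(\ref{tri}) for $X=FM$ gives $FM\perp M^\sharp\oplus S$, and Lemma
\ref{shift} (1) turns this into $M^\sharp\perp M^\sharp\oplus S$.
By hypothesis, $\pd M^\sharp<\infty$. Proposition \ref{main} (1),
with $R$ and $S$ interchanged, gives $\pd M^{\sharp\sharp}<\infty$.
Since $M^{\sharp\sharp}\sim\Omega^{2d}M$, we conclude that
$\pd M<\infty$.
\end{Pf}

{\small
\begin{thebibliography}{99}

\bibitem{AB} M. Auslander and M. Bridger, Stable module theory,
Mem. Amer. Math. Soc. 94 (1969).

\bibitem{CH} L. W. Christensen and H. Holm, Algebras that satisfy
Auslander's condition on vanishing of cohomology, Math. Z. 265
(2010), 21--40.

\bibitem{DP} K. Diveris and M. Purin, A generalization of the
Auslander-Reiten conjecture for the bounded derived category,
arXiv:1109.6072.

\bibitem{EJ} E. E. Enochs and O. M. G. Jenda, Relative Homological
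Algebra, de Gruyter, Berlin, 2000.

\bibitem{FLM} S. Fernandes, M. Lanzilotta and O. Mendoza, The
$\phi$-dimension: a new homological measure, arXiv:1304.0754.

\bibitem{HR} P. J. Hilton and D. Rees, Natural maps of extension
functors and a theorem of R. G. Swan, Proc. Cambridge Philos. Soc.
57 (1961), 489--502.

\bibitem{HP} W. Hu and S. Pan, Stable functors of derived
equivalences and Gorenstein projective modules, arXiv:1512.06522.

\bibitem{HX} W. Hu and C. Xi, Derived equivalences and stable
equivalences of Morita type, I, Nagoya Math. J. 200 (2010),
107--152.

\bibitem{JS} D. A. Jorgensen and L. M. \c{S}ega, Nonvanishing
cohomology and classes of Gorenstein rings, Adv. Math. 188 (2004),
470--490.

\bibitem{O1} OpenAI, An algebra of infinite little finitistic
dimension, preprint, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, An explicit counterexample to the
Auslander-Reiten conjecture, preprint, 2026, github.com/openai/math.

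\bibitem{P} S. Pan, Generalized Auslander-Reiten conjecture and
derived equivalences, arXiv:1109.5358.

\bibitem{Q} Y. Qin, Reduction techniques of singular equivalences,
arXiv:2103.10393.

\bibitem{Wit} J. Wei, Finitistic dimension and Igusa-Todorov
algebras, Adv. Math. 222 (2009), 2215--2226.

\bibitem{Wab} J. Wei, Auslander bounds and homological conjectures,
arXiv:0802.1085.

\bibitem{W} J. Wei, Derived categories and syzygies,
arXiv:1109.6226.

\bibitem{Z} J. Zheng, Igusa-Todorov distances of Artin algebras,
arXiv:2211.00544.

\end{thebibliography}
}

\end{document}
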